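\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dA}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\intg}{\int_{\Gamma}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{\omega}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\nnu}{\boldsymbol{\nu}}
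\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spn}{span}

\title{A short existence proof for a Cahn--Hilliard tumour model
with viscoelasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Cavalleri's global existence theorem for a
tumour growth model that couples a Cahn--Hilliard equation with mass source, a
nutrient equation, dynamic viscoelasticity, and a $p$-Laplacian inclusion for
tissue damage. We use a Galerkin scheme whose scalar spaces are dense in
energy. A single convexity argument then identifies the limits of all the
monotone terms and gives their regularity, so that none of them has to be
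bounded in $L^2$ along the approximation. Time discretisation, fractional
regularity for the $p$-Laplacian, and strong convergence of the damage gradient
are not needed. We recover the whole conclusion of the original theorem under
weaker hypotheses. In particular, the viscosity tensor need not be a multiple
of the elasticity tensor.
\end{abstract}

\section{Introduction}

A growing tumour consumes nutrients and pushes against the surrounding tissue,
and the resulting stress slows its growth. Phase field models describe these
interactions without tracking the boundary of the tumour (see, e.g.,
\cite{CL10,GLS21}). Cavalleri \cite{Cav25} added to this picture the lesions
left by surgery, by means of a damage variable in the sense of Fr\'emond
\cite{Fre02}, and proved that the resulting system has a global weak solution.
The present paper gives a simpler proof of that theorem.

\medskip\noindent\textbf{The PDEs system.} Let $\Omega\subset\RR^d$, $d=2,3$,
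be a bounded $C^2$ domain with boundary $\Gamma$ and outer normal $\nnu$. Fix
$T>0$ and set $Q\coloneqq\Omega\times(0,T)$,
$\Sigma\coloneqq\Gamma\times(0,T)$. The unknowns are the tumour phase
$\varphi$, its chemical potential $\mu$, the nutrient $\sigma$, the
displacement $\uu$, with symmetric gradient $\eps(\uu)$, and the damage $z$.
With the normalisation of \cite{Cav25}, they solve in $Q$
\begin{subequations}\label{eq:problem}
\begin{align}
&\partial_t\varphi-\Delta\mu=U(\varphi,\sigma,\eps(\uu),z),\\
&\mu=-\Delta\varphi+\Psi'(\varphi)+W_{,\varphi}(\varphi,\eps(\uu),z),\\
&\partial_t\sigma-\Delta\sigma=S(\varphi,\sigma,z),\\
&\partial_{tt}\uu-\diver\cT=\mathbf{0},\qquad
 \cT\coloneqq a(z)\cV\eps(\partial_t\uu)+W_{,\eps}(\varphi,\eps(\uu),z),\\
&\partial_tz-\Delta_pz+\beta(z)+\pi(z)+W_{,z}(\varphi,\eps(\uu),z)\ni0.
\end{align}
\end{subequations}

\subsection{Description of the model}

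In \eqref{eq:problem}, $\Psi$ is typically a double-well potential, $a(z)\cV$
is the viscosity, and $\Delta_pz=\diver(|\nabla z|^{p-2}\nabla z)$. The maximal
monotone graph $\beta$ can encode the constraint $0\le z\le1$, and $\pi$ is a
Lipschitz perturbation. The thermodynamic derivation can be found in
\cite{Cav25}.

\medskip\noindent\textbf{Boundary and initial conditions.} On $\Sigma$ we
impose
\begin{equation}\label{eq:bc}
\nabla\varphi\cdot\nnu=\nabla\mu\cdot\nnu=|\nabla z|^{p-2}\nabla z\cdot\nnu=0,
\qquad\nabla\sigma\cdot\nnu+\alpha(\sigma-\sigma_\Gamma)=0,\qquad\uu=\mathbf{0},
\end{equation}
and at the initial time
\begin{equation}\label{eq:ic}
\varphi(0)=\varphi_0,\quad\sigma(0)=\sigma_0,\quad\uu(0)=\uu_0,\quad
\partial_t\uu(0)=\vv_0,\quad z(0)=z_0.
\end{equation}

\noindent\textbf{The sources.} Proliferation, apoptosis, and therapy enter
through $U$, and the consumption and supply of nutrient through $S$:
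\begin{equation}\label{eq:sources}
U\coloneqq\Big(\frac{\lambda_p\sigma}{1+|W_{,\eps}|}-\lambda_a+f\Big)g(\varphi,z),
\qquad
S\coloneqq-\lambda_c\sigma g(\varphi,z)+\Lambda_c(z)(\sigma_c-\sigma).
\end{equation}

\noindent\textbf{The elastic energy density.} Given an elasticity tensor
$\cC=\cC(x)$ and a matrix $\cR\in\RR^{d\times d}$, put
$e\coloneqq\eps(\uu)-\cR\varphi$ and $W\coloneqq\frac12h(z)\,\cC e:e$. Then
\begin{equation}\label{eq:W}
W_{,\varphi}=-h(z)\,\cC e:\cR,\qquad W_{,\eps}=h(z)\,\cC e,\qquad
W_{,z}=\tfrac12h'(z)\,\cC e:e.
\end{equation}

\subsection{Aim of the paper}

We prove \cite[Theorem 2.13]{Cav25} using only textbook results. To our
knowledge, the only earlier proof is the original one. It rests on a
semi-implicit time discretisation with two artificial regularising terms and
convex--concave splittings of $\Psi$ and $W$. Each time step requires the
solution of four elliptic problems, by the Lax--Milgram lemma, monotone
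operator theory, the direct method, and a bootstrap argument from \cite{HR15}.
The limit passage uses the fractional regularity of the $p$-Laplacian
\cite{Sav98} and a fractional interpolation inequality \cite{BM18} to obtain
strong convergence of $\nabla z$.

Here the approximate problem is a system of ordinary differential equations.
Apart from a one-line bound for the nutrient, we use two estimates: the energy
estimate and an $H^2$ estimate for $\uu$. Compactness in time comes from the
Arzel\`a--Ascoli theorem.

\medskip\noindent\textbf{Mathematical difficulties.} Passing to a Galerkin
scheme raises the following issues.
\begin{itemize}
\item Nonlinear functions of the unknowns are not admissible test functions.
Hence the arguments of \cite{Cav25} that bound $\Psi'(\varphi)$, $\Delta_pz$,
and $\beta(z)$ in $L^2$ are unavailable. We do without these bounds. If
$\Psi_1$ is the convex part of $\Psi$, each of the sums
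$-\Delta\varphi+\Psi_1'(\varphi)$ and $-\Delta_pz+\beta(z)$ is a subgradient of
one convex functional. We pass to the limit in the subgradient inequality and
split the sum only afterwards, at fixed time. This works as soon as the
Galerkin spaces approximate the values of the functional, and such spaces exist
by separability. The same choice provides approximations of $\varphi_0$ with
bounded energy, although $\Psi$ may grow exponentially.
\item The term $W_{,z}$ is quadratic in $\eps(\uu)$, and is controlled through
the $H^2$ estimate for $\uu$. On eigenfunctions of the viscous operator this
estimate is a direct computation. The relation $\cV=\omega\cC$, which
\cite{Cav25} assumes for the sake of the bootstrap, becomes unnecessary.
\item The discrete nutrient equation has no maximum principle. Since $U$ and
$S$ are affine in $\sigma$, an $L^2$ bound and weak convergence suffice, and no
truncation is needed. The pointwise bounds are proved for the limit.
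\end{itemize}

The two main estimates are those of \cite{Cav25}; for the second one see also
\cite{RR14,HR15}. The closest Galerkin argument is that of Garcke, Lam, and
Signori \cite{GLS21} for the quasi-static model without damage. They also
postpone the maximum principle to the limit, but they truncate the nutrient and
use Neumann eigenfunctions, with a separate approximation of $\varphi_0$.
Galerkin schemes for dynamic damage without a tumour phase appear in
\cite{Rou19} and, for local strong solutions, in \cite{LRR24}. A related tumour
model, with no inertia and a Lipschitz term in place of $W_{,z}$, is solved by
a fixed-point argument in \cite{CCMR25}. Passing to the limit in subgradient
inequalities is a classical idea \cite{Mos69,Att84}, and so is the splitting
lemma \cite{BCP70,Bre73}. Our contribution is to combine these ideas so that the
rest of the original argument can be omitted.

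\medskip\noindent\textbf{Plan of the paper.} Section~\ref{sec:main} contains
the tools, the hypotheses, and the statement. The proof occupies
Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

\subsection{Notation and preliminaries}\label{sec:prelim}

\textbf{Notation.} The spaces $L^q$, $W^{k,q}$, $H^k$ are taken over $\Omega$,
with scalar, vector, or matrix values. We write $(\cdot,\cdot)$ and
$\norm{\cdot}$ for the scalar product and norm of $L^2$, and
$\langle\cdot,\cdot\rangle$ for the pairing of $(H^1)'$ with $H^1$. In
subscripts, $L^q(X)$ stands for $L^q(0,T;X)$, and similarly for Sobolev spaces.
Constants denoted by $C$ are independent of time and of the approximation index
$n$.

\medskip\noindent\textbf{Compactness.} Let
$X\hookrightarrow Y\hookrightarrow L^2$ be Banach spaces, the first embedding
being compact. Ehrling's lemma states that, for every $\eta>0$,
\begin{equation}\label{eq:ehrling}
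\norm{w}_Y\le\eta\norm{w}_X+C_\eta\norm{w}\qquad\forall w\in X.
\end{equation}
Thus a sequence that is bounded in $C^0([0,T];X)$ and equicontinuous with
values in $L^2$ is equicontinuous with values in $Y$. By the Arzel\`a--Ascoli
theorem, it has a subsequence converging in $C^0([0,T];Y)$.

\medskip\noindent\textbf{Linear elliptic operators.} A fourth-order tensor
$\cV=(v_{hijk}(x))$ is \emph{symmetric} if $v_{hijk}=v_{ihjk}=v_{jkhi}$. It is
\emph{strongly elliptic} if $\cV D:D\ge c|D|^2$ in $\Omega$ for some $c>0$ and
all symmetric matrices $D$, and \emph{non-negative} if this holds with $c=0$.
For $\cV$ symmetric, strongly elliptic, and Lipschitz continuous, let
\[
A\ww\coloneqq-\diver[\cV\eps(\ww)],\qquad\ww\in H^2\cap H^1_0.
\]
By Korn's inequality and the $H^2$ regularity of linear elliptic systems
\cite[Chapter 4]{McL00}, $A$ is a positive self-adjoint operator in $L^2$ with
compact inverse. Moreover, $(\cV\eps(\ww),\eps(\ww))^{1/2}$ and $\norm{A\ww}$
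are equivalent norms on $H^1_0$ and $H^2\cap H^1_0$, respectively. We also use
the corresponding fact for the Neumann Laplacian: if $v\in H^1$, $G\in L^2$,
and $(\nabla v,\nabla\zeta)=(G,\zeta)$ for all $\zeta\in H^1$, then $v\in H^2$
and
\begin{equation}\label{eq:neumann}
\norm{v}_{H^2}\le C(\norm{G}+\norm{v}).
\end{equation}

\noindent\textbf{Subdifferentials of convex functions.} Let $2\le q<\infty$ and
let $j:\RR\to[0,+\infty]$ be proper, convex, and lower semicontinuous. A
\emph{regularisation} of $j$ is a non-decreasing sequence of convex $C^1$
functions $j_n\ge0$ that converges pointwise to $j$. The Moreau--Yosida
sequence $j_n(s)=\min_{s'}\{j(s')+\frac n2|s-s'|^2\}$ is a regularisation, and
its derivatives are Lipschitz continuous \cite[Proposition 2.11]{Bre73}. If
$j\in C^1(\RR)$, the constant sequence $j_n=j$ is another one. For $w\in L^2$
set
\[
\Phi_q(w)\coloneqq\frac1q\into|\nabla w|^q\dx,\quad
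J(w)\coloneqq\Phi_q(w)+\into j(w)\dx,\quad
J_n(w)\coloneqq\Phi_q(w)+\into j_n(w)\dx,
\]
with $\Phi_q=+\infty$ outside $W^{1,q}$, and let
$\cD(J)\coloneqq\{J<+\infty\}$. If $w_n\to w$ in $L^2$, then
\begin{equation}\label{eq:lsc}
\Phi_q(w)\le\liminf_n\Phi_q(w_n),\qquad
\into j(w)\dx\le\liminf_n\into j_n(w_n)\dx.
\end{equation}
The first inequality is the weak lower semicontinuity of the $L^q$ norm. For
the second, use $j_n\ge j_m$ for $n\ge m$ and Fatou's lemma, and then let
$m\to\infty$ by monotone convergence.

The next lemma is a classical sum rule (cf.\ \cite{BCP70} and
\cite[Chapter II]{Bre73}). We include its proof.

\begin{lemma}\label{lem:split}
Let $v,G\in L^2$ satisfy $J(v)+(G,w-v)\le J(w)$ for all $w\in\cD(J)$. Then
$v\in\cD(J)$, and there is $\xi\in L^2$ such that $\norm{\xi}\le\norm{G}$,
$\xi\in\partial j(v)$ a.e.\ in $\Omega$, and
\begin{equation}\label{eq:split}
\into|\nabla v|^{q-2}\nabla v\cdot\nabla\rho\dx+(\xi,\rho)=(G,\rho)
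\qquad\forall\rho\in W^{1,q}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cD(J)$ contains a constant, $J(v)$ is finite. Let $j_n$ be the
Moreau--Yosida sequence, and let $v_n$ minimise over $W^{1,q}$ the continuous,
convex, and coercive functional
$w\mapsto J_n(w)-(G,w-v)+\frac12\norm{w-v}^2$. Comparison with $w=v$ gives
\[
J_n(v_n)-(G,v_n-v)+\tfrac12\norm{v_n-v}^2\le J(v).
\]
So $v_n$ is bounded in $W^{1,q}$, and a subsequence converges in $L^2$ to some
$v_*$. By \eqref{eq:lsc} and the assumption,
\[
J(v_*)-(G,v_*-v)+\tfrac12\norm{v_*-v}^2\le J(v)\le J(v_*)-(G,v_*-v),
\]
whence $v_*=v$. The Euler--Lagrange equation for $v_n$ is \eqref{eq:split} with
$v$, $\xi$, $G$ replaced by $v_n$, $\xi_n\coloneqq j_n'(v_n)$,
$G_n\coloneqq G+v-v_n$. As $j_n'$ is Lipschitz continuous and non-decreasing,
$\xi_n\in W^{1,q}$ and $\nabla v_n\cdot\nabla\xi_n\ge0$. The choice
$\rho=\xi_n$ therefore yields $\norm{\xi_n}\le\norm{G_n}$. Along a further
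subsequence, $\xi_n\rightharpoonup\xi$ in $L^2$, with $\norm{\xi}\le\norm{G}$.
By convexity, for every $w\in L^2$,
\[
\Phi_q(v_n)+(G_n-\xi_n,w-v_n)\le\Phi_q(w),\qquad
\into j_n(v_n)\dx+(\xi_n,w-v_n)\le\into j(w)\dx.
\]
Both inequalities pass to the limit by \eqref{eq:lsc}. The first then says that
$v$ minimises $\Phi_q-(G-\xi,\cdot)$, which gives \eqref{eq:split}. The second
says that $\xi$ is a subgradient of $w\mapsto\into j(w)\dx$ at $v$, which is
equivalent to $\xi\in\partial j(v)$ a.e.\ \cite[Proposition 2.16]{Bre73}.
\end{proof}

We call a set $D\subseteq\cD(J)$ \emph{dense in energy} for $J$ if it is dense
in $\cD(J)$ for the distance
\begin{equation}\label{eq:dist}
\norm{w-w'}_{W^{1,q}}+|J(w)-J(w')|.
\end{equation}
The map $w\mapsto(w,J(w))$ identifies $D$, with this distance, with a subset of
the separable space $W^{1,q}\times\RR$. Hence \emph{every set that is dense in
energy has a countable subset that is dense in energy}.

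\subsection{Hypotheses}

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{h:first} The constants $\lambda_p,\lambda_a,\lambda_c$ are
non-negative, the functions $g\in C^0(\RR^2)$ and $\Lambda_c\in C^0(\RR)$ are
non-negative and bounded, $f\in L^\infty(0,T;L^2)$, and
$0\le\sigma_c\in L^\infty(Q)$.
\item\label{h:psi} $\Psi=\Psi_1+\Psi_2$ with $\Psi_1,\Psi_2\in C^1(\RR)$, where
$\Psi_1$ is convex, $\Psi_1'(0)=0$, and $\Psi_2'$ is Lipschitz continuous. For
some $C_1,\dots,C_4>0$ and all $s\in\RR$,
\[
\Psi(s)\ge C_1s^2-C_2,\qquad|\Psi'(s)|\le C_3\Psi(s)+C_4.
\]
\item The tensors $\cC$ and $\cV$ are symmetric and Lipschitz continuous, $\cC$
is non-negative, and $\cV$ is strongly elliptic.
\item $a,h\in C^1(\RR)$, with $a\ge a_*>0$ and $0\le h\le h^*$ for some
constants $a_*,h^*$.
\item $p>d$.
\item $\pi:\RR\to\RR$ is Lipschitz continuous.
\item $\beta=\partial\widehat\beta$, where $\widehat\beta:\RR\to[0,+\infty]$ is
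proper, convex, and lower semicontinuous.
\item $\alpha\ge0$ and $0\le\sigma_\Gamma\in L^\infty(\Sigma)$.
\item\label{h:last} With
$M\coloneqq\max\{\norm{\sigma_c}_{L^\infty(Q)},\norm{\sigma_\Gamma}_{L^\infty(\Sigma)}\}$,
the initial data satisfy
\begin{gather*}
\varphi_0\in H^1,\quad\Psi(\varphi_0)\in L^1,\qquad
\sigma_0\in L^2,\quad0\le\sigma_0\le M,\\
\uu_0\in H^2\cap H^1_0,\quad\vv_0\in H^1_0,\qquad
z_0\in W^{1,p},\quad\widehat\beta(z_0)\in L^1.
\end{gather*}
\end{enumerate}

\begin{remark}\label{rem:hyp}
Each hypothesis follows from the one with the same number in \cite{Cav25}.
Among the requirements made there, we have dropped the relation
$\cV=\omega\cC$, the strong ellipticity of $\cC$, the $C^2$ regularity of $h$,
the global Lipschitz conditions on $a$, $h$, $h'$, and the condition
$z_0\in\cD(-\Delta_p)$.
\end{remark}

After moving a constant from $\Psi_1$ to $\Psi_2$, we may assume
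$\Psi_1\ge\Psi_1(0)=0$. Since $\Psi_2$ grows at most quadratically,
$\Psi_1(\varphi_0)\in L^1$. Furthermore, the bilinear form $\cC D:D'$ is
symmetric and depends only on the symmetric parts of $D$ and $D'$. So $W\ge0$,
and the Cauchy--Schwarz inequality for this form gives
\begin{equation}\label{eq:Wphi}
|W_{,\varphi}|^2\le2h^*(\cC\cR:\cR)\,W\le CW.
\end{equation}

\subsection{Weak formulation and existence result}

The notion of solution is that of \cite{Cav25}. From now on we omit the
arguments of $U$, $S$, $W$.

\begin{defn}\label{def:weak}
A weak solution to \eqref{eq:problem}--\eqref{eq:ic} consists of functions
\begin{gather*}
\varphi\in L^2(0,T;H^2)\cap L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\qquad
\mu\in L^2(0,T;H^1),\\
\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\\
\uu\in H^1(0,T;H^2\cap H^1_0)\cap W^{1,\infty}(0,T;H^1_0)\cap H^2(0,T;L^2),\\
z\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2)\quad\text{with }-\Delta_pz\in L^2(Q)
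\end{gather*}
that satisfy \eqref{eq:ic} and, for some $\xi\in L^2(Q)$ with $\xi\in\beta(z)$
a.e.\ in $Q$,
\begin{subequations}\label{eq:weak}
\begin{align}
&\langle\partial_t\varphi,\zeta\rangle+(\nabla\mu,\nabla\zeta)=(U,\zeta),
 \label{eq:w1}\\
&(\mu,\zeta)=(\nabla\varphi,\nabla\zeta)
 +\into\big(\Psi'(\varphi)+W_{,\varphi}\big)\zeta\dx,\label{eq:w2}\\
&\langle\partial_t\sigma,\zeta\rangle+(\nabla\sigma,\nabla\zeta)
 +\alpha\intg(\sigma-\sigma_\Gamma)\zeta\dA=(S,\zeta),\label{eq:w3}\\
&(\partial_{tt}\uu,\ww)+(\cT,\eps(\ww))=0,\label{eq:w4}\\
&\into|\nabla z|^{p-2}\nabla z\cdot\nabla\rho\dx
 +\big(\partial_tz+\xi+\pi(z)+W_{,z},\rho\big)=0\label{eq:w5}
\end{align}
\end{subequations}
a.e.\ in $(0,T)$, for all $\zeta\in H^1$, $\ww\in H^1_0$, and $\rho\in W^{1,p}$.
\end{defn}

\begin{thm}\label{thm:main}
Under \ref{h:first}--\ref{h:last}, problem \eqref{eq:problem}--\eqref{eq:ic}
has a weak solution such that $0\le\sigma\le M$ a.e.\ in $Q$.
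\end{thm}

By Remark~\ref{rem:hyp}, this statement contains \cite[Theorem 2.13]{Cav25}.

\section{Proof of the existence theorem}\label{sec:proof}

\subsection{Space discretisation}

We use the functional $J$ of Section~\ref{sec:prelim} in two cases:
\[
J^\varphi(w)\coloneqq\into\Big(\frac12|\nabla w|^2+\Psi_1(w)\Big)\dx,\qquad
J^z(w)\coloneqq\into\Big(\frac1p|\nabla w|^p+\widehat\beta(w)\Big)\dx.
\]
We leave $\Psi_1$ unchanged. We replace $\widehat\beta$ with its
Moreau--Yosida sequence $\widehat\beta_n$, and write
$\beta_n\coloneqq\widehat\beta_n'$. The Galerkin spaces are chosen as follows.
\begin{itemize}
\item The set $H^1\cap L^\infty$ is dense in energy for $J^\varphi$. Indeed,
the truncations $w^{(k)}$ of $w\in\cD(J^\varphi)$ at the levels $\pm k$
converge to $w$ in $H^1$, and $\Psi_1(w^{(k)})$ increases to $\Psi_1(w)$. Fix a
sequence $\{y_k\}\subset H^1\cap L^\infty$ that is dense in energy for
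$J^\varphi$, with $y_1=1$, and let $Y_n\coloneqq\spn\{y_1,\dots,y_n\}$. Since
$\cD(J^\varphi)\supseteq H^1\cap L^\infty$, the sequence $\{y_k\}$ is dense in
$H^1$.
\item Fix a sequence $\{w_k\}\subset W^{1,p}\subset L^\infty$ that is dense in
energy for $J^z$, with $w_1=z_0$, and let $Z_n\coloneqq\spn\{w_1,\dots,w_n\}$.
\item Let $X_n$ be the span of the first $n$ elements of an orthonormal basis
of $L^2$ made of eigenfunctions of $A$. Thus $X_n\subset H^2\cap H^1_0$ and
$AX_n=X_n$.
\end{itemize}
Let $\varphi_{0,n}$ be an element of $\{y_1,\dots,y_n\}$ closest to $\varphi_0$
in the distance \eqref{eq:dist} of $J^\varphi$. Let $\sigma_{0,n}\in Y_n$ and
$\uu_{0,n},\vv_{0,n}\in X_n$ be the $L^2$ projections of $\sigma_0$, $\uu_0$,
$\vv_0$. Then
\begin{equation}\label{eq:data}
\begin{gathered}
\varphi_{0,n}\to\varphi_0\text{ in }H^1,\qquad
J^\varphi(\varphi_{0,n})\to J^\varphi(\varphi_0),\qquad
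\sigma_{0,n}\to\sigma_0\text{ in }L^2,\\
\uu_{0,n}\to\uu_0\text{ in }H^2,\qquad\vv_{0,n}\to\vv_0\text{ in }H^1_0.
\end{gathered}
\end{equation}

We look for $\varphi_n,\mu_n,\sigma_n$ with values in $Y_n$, $\uu_n$ with
values in $X_n$, and $z_n$ with values in $Z_n$ such that, with
$\vv_n\coloneqq\partial_t\uu_n$,
\begin{subequations}\label{eq:gal}
\begin{align}
&(\partial_t\varphi_n,\zeta)+(\nabla\mu_n,\nabla\zeta)=(U_n,\zeta),
 \label{eq:g1}\\
&(\mu_n,\zeta)=(\nabla\varphi_n,\nabla\zeta)
 +\big(\Psi'(\varphi_n)+W^n_{,\varphi},\zeta\big),\label{eq:g2}\\
&(\partial_t\sigma_n,\zeta)+(\nabla\sigma_n,\nabla\zeta)
 +\alpha\intg(\sigma_n-\sigma_\Gamma)\zeta\dA=(S_n,\zeta),\label{eq:g3}\\
&(\partial_t\vv_n,\ww)+(\cT_n,\eps(\ww))=0,\label{eq:g4}\\
&\into|\nabla z_n|^{p-2}\nabla z_n\cdot\nabla\rho\dx
 +\big(\partial_tz_n+\beta_n(z_n)+\pi(z_n)+W^n_{,z},\rho\big)=0\label{eq:g5}
\end{align}
\end{subequations}
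for all $\zeta\in Y_n$, $\ww\in X_n$, $\rho\in Z_n$, and
\[
(\varphi_n,\sigma_n,\uu_n,\vv_n,z_n)(0)
=(\varphi_{0,n},\sigma_{0,n},\uu_{0,n},\vv_{0,n},z_0).
\]
An index $n$ on $U$, $S$, $\cT$, $W$, or $e$ means that the expression is
evaluated at the approximate unknowns.

Equation \eqref{eq:g2} gives $\mu_n$ as a continuous function of
$(\varphi_n,\uu_n,z_n)$. In $L^2$-orthonormal bases, \eqref{eq:gal} is thus an
explicit first-order ordinary differential system for
$(\varphi_n,\sigma_n,\uu_n,\vv_n,z_n)$. Since $Y_n,Z_n\subset L^\infty$, its
right-hand side is measurable in time, continuous in the unknowns, and bounded
on bounded sets. By Carath\'eodory's theorem \cite[Section I.5]{Hal80}, such a
system has a locally absolutely continuous maximal solution, and this solution
is defined on all of $[0,T]$ if it is bounded. We fix one for each $n$.

\subsection{A priori estimates for the discrete system}

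\begin{prop}\label{prop:est}
The solution to \eqref{eq:gal} exists on $[0,T]$ and satisfies
\begin{align}
\norm{\sigma_n}_{L^\infty(L^2)\cap L^2(H^1)}+\norm{U_n}_{L^\infty(L^2)}
 &\le C,\label{eq:est1}\\
\norm{\varphi_n}_{L^\infty(H^1)}+\norm{\mu_n}_{L^2(H^1)}
 +\norm{\vv_n}_{L^\infty(L^2)}+\norm{z_n}_{L^\infty(W^{1,p})\cap H^1(L^2)}
 &\le C,\label{eq:est2}\\
\norm{\uu_n}_{H^1(H^2)\cap W^{1,\infty}(H^1)\cap H^2(L^2)}&\le C.\label{eq:est3}
\end{align}
\end{prop}

\begin{proof}
We prove the bounds on the maximal interval of existence, with constants
independent of its length. They then imply that this interval is $[0,T]$.

\medskip\noindent\textbf{\textit{Estimate for the nutrient.}} Take
$\zeta=\sigma_n$ in \eqref{eq:g3}. Since $g,\Lambda_c\ge0$ and
$s(b-s)\le b^2/4$ for all real $s,b$,
\[
\frac12\ddt\norm{\sigma_n}^2+\norm{\nabla\sigma_n}^2
\le\into\Lambda_c(z_n)\sigma_n(\sigma_c-\sigma_n)\dx
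+\alpha\intg\sigma_n(\sigma_\Gamma-\sigma_n)\dA\le C.
\]
Together with $|U_n|\le C(|\sigma_n|+1+|f|)$, this proves \eqref{eq:est1}.

\medskip\noindent\textbf{\textit{Energy estimate.}} Define
\[
E_n\coloneqq\into\Big(\frac12|\nabla\varphi_n|^2+\big[\Psi(\varphi_n)+C_2\big]
+\frac12|\vv_n|^2+\frac1p|\nabla z_n|^p+\widehat\beta_n(z_n)+\frac12z_n^2
+W^n\Big)\dx.
\]
Every summand is non-negative, and the one in square brackets dominates
$C_1\varphi_n^2$. By \eqref{eq:data} and
$\widehat\beta_n(z_0)\le\widehat\beta(z_0)$, we have $E_n(0)\le C$. As $E_n$ is
a $C^1$ function of the Galerkin coefficients, the chain rule applies. Testing
\eqref{eq:g1}, \eqref{eq:g2}, \eqref{eq:g4}, \eqref{eq:g5} with $\mu_n$,
$\partial_t\varphi_n$, $\vv_n$, $\partial_tz_n$, respectively, we find
\begin{equation}\label{eq:energy}
\ddt E_n+\norm{\nabla\mu_n}^2+\big(a(z_n)\cV\eps(\vv_n),\eps(\vv_n)\big)
+\norm{\partial_tz_n}^2=(U_n,\mu_n)+\big(z_n-\pi(z_n),\partial_tz_n\big).
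\end{equation}
The choice $\zeta=1$ in \eqref{eq:g2}, combined with \ref{h:psi} and
\eqref{eq:Wphi}, gives $|\into\mu_n\dx|\le C(1+E_n)$. By the
Poincar\'e--Wirtinger inequality,
\begin{equation}\label{eq:mu}
\norm{\mu_n}\le C\big(\norm{\nabla\mu_n}+1+E_n\big).
\end{equation}
Moreover, $\norm{U_n}\le C$ and $\norm{z_n-\pi(z_n)}^2\le C(1+E_n)$. Young's
inequality in \eqref{eq:energy} now yields
\[
\ddt E_n+\frac12\norm{\nabla\mu_n}^2+\frac12\norm{\partial_tz_n}^2\le C(1+E_n).
\]
Gronwall's lemma and \eqref{eq:mu} give \eqref{eq:est2}, because
$\norm{\nabla w}_{L^p}+\norm{w}$ is an equivalent norm on $W^{1,p}$.

\medskip\noindent\textbf{\textit{Higher order estimate for the displacement.}}
Define $r$ by $\frac1r+\frac1p=\frac12$. Since $p>d$, the embeddings
$H^1\hookrightarrow L^r$ and $W^{1,p}\hookrightarrow C^0(\overline\Omega)$ are
compact. In particular, \eqref{eq:est2} bounds $z_n$ uniformly, and hence also
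$a(z_n)$, $a'(z_n)$, $h(z_n)$, $h'(z_n)$. By the product rule,
$\diver\cT_n=-a(z_n)A\vv_n+\FF_n$, where
\[
\FF_n\coloneqq\big[a'(z_n)\cV\eps(\vv_n)+h'(z_n)\cC e_n\big]\nabla z_n
+h(z_n)\diver(\cC e_n).
\]
As $\cT_n$ is a symmetric matrix, \eqref{eq:g4} becomes
\begin{equation}\label{eq:g4bis}
(\partial_t\vv_n,\ww)+\big(a(z_n)A\vv_n,\ww\big)=(\FF_n,\ww)
\qquad\forall\ww\in X_n.
\end{equation}
We estimate $\FF_n$ by H\"older's inequality and then by \eqref{eq:ehrling},
with $X=H^2$ and $Y=W^{1,r}$. Since $\norm{\nabla z_n}_{L^p}$, $\norm{\vv_n}$,
and $\norm{\varphi_n}_{H^1}$ are bounded,
\begin{equation}\label{eq:F}
\norm{\FF_n}\le C\big(\norm{\vv_n}_{W^{1,r}}+\norm{e_n}_{H^1}\big)
\le\frac{a_*}2\norm{A\vv_n}+C\big(1+\norm{A\uu_n}\big).
\end{equation}
Take $\ww=A\vv_n\in X_n$ in \eqref{eq:g4bis} and add the identity
$\frac12\ddt\norm{A\uu_n}^2=(A\uu_n,A\vv_n)$. This gives
\begin{align*}
\frac12\ddt\Big[(A\vv_n,\vv_n)+\norm{A\uu_n}^2\Big]+\frac{a_*}2\norm{A\vv_n}^2
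&\le C\big(1+\norm{A\uu_n}\big)\norm{A\vv_n}\\
&\le\frac{a_*}4\norm{A\vv_n}^2+C\big(1+\norm{A\uu_n}^2\big).
\end{align*}
By \eqref{eq:data} and Gronwall's lemma, $\uu_n$ is bounded in
$L^\infty(0,T;H^2)$ and $\vv_n$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$.
Finally, $\ww=\partial_t\vv_n$ in \eqref{eq:g4bis} gives
$\norm{\partial_t\vv_n}\le C\norm{A\vv_n}+\norm{\FF_n}$, which is bounded in
$L^2(0,T)$ by \eqref{eq:F}. This proves \eqref{eq:est3}.
\end{proof}

\subsection{Compactness assertions}

\begin{lemma}\label{lem:comp}
Along a subsequence, $(\varphi_n,\mu_n,\sigma_n,\uu_n,z_n)$ converges weakly or
weakly-$\ast$, in the spaces of Proposition~\ref{prop:est}, to a limit
$(\varphi,\mu,\sigma,\uu,z)$. In addition,
\begin{align}
(\varphi_n,\uu_n,z_n)&\to(\varphi,\uu,z)
 &&\text{in }C^0\big([0,T];L^4\times W^{1,4}\times C^0(\overline\Omega)\big),
 \label{eq:c1}\\
(W^n_{,\varphi},W^n_{,\eps},W^n_{,z})&\to(W_{,\varphi},W_{,\eps},W_{,z})
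 &&\text{in }L^2(Q),\label{eq:c2}\\
(U_n,S_n,\cT_n)&\rightharpoonup(U,S,\cT)&&\text{weakly in }L^2(Q).\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:est}. The same
proposition shows that $(\varphi_n,\uu_n,z_n)$ is bounded in
$C^0([0,T];H^1\times H^2\times W^{1,p})$, and that $\uu_n$ and $z_n$ are
equicontinuous with values in $L^2$. For $\varphi_n$, fix $t_1<t_2$, take
$\zeta=\varphi_n(t_2)-\varphi_n(t_1)$ in \eqref{eq:g1}, and integrate. Since
$\norm{\zeta}_{H^1}\le C$,
\[
\norm{\varphi_n(t_2)-\varphi_n(t_1)}^2
=\int_{t_1}^{t_2}\big[(U_n,\zeta)-(\nabla\mu_n,\nabla\zeta)\big]\dt
\le C(t_2-t_1)^{1/2}.
\]
The criterion stated after \eqref{eq:ehrling} now gives \eqref{eq:c1}.

Consequently $e_n\to e$ in $C^0([0,T];L^4)$, while $a(z_n)$, $h(z_n)$,
$h'(z_n)$ converge uniformly. In view of \eqref{eq:W}, this proves
\eqref{eq:c2} and the weak convergence of $\cT_n$. We may also assume that
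$\varphi_n$ and $W^n_{,\eps}$ converge a.e.\ in $Q$. By \eqref{eq:sources},
each of $U_n$ and $S_n$ has the form $b_n\sigma_n+c_n$, where $|b_n|\le C$,
$|c_n|\le C(1+|f|)$, and $b_n,c_n$ converge a.e.\ to the corresponding
coefficients of $U$ or $S$. Dominated convergence and
$\sigma_n\rightharpoonup\sigma$ complete the proof of \eqref{eq:c3}.
\end{proof}

\subsection{Passage to the limit in the discrete system}

All limits below are taken along the subsequence of Lemma~\ref{lem:comp}. The
following lemma treats both \eqref{eq:g2} and \eqref{eq:g5}.

\begin{lemma}\label{lem:limit}
Let $q$, $j$, $J$ be as in Section~\ref{sec:prelim}, let $j_n$ be a
regularisation of $j$, and let $\{w_k\}\subset L^\infty$ be dense in energy for
$J$. Put $V_n\coloneqq\spn\{w_1,\dots,w_n\}$. Suppose that
$v_n\in C^0([0,T];V_n)$ and $G_n\in L^2(Q)$ satisfy, a.e.\ in $(0,T)$,
\begin{equation}\label{eq:abstract}
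\into|\nabla v_n|^{q-2}\nabla v_n\cdot\nabla\rho\dx+\big(j_n'(v_n),\rho\big)
=(G_n,\rho)\qquad\forall\rho\in V_n.
\end{equation}
Suppose also that $G_n\rightharpoonup G$ in $L^2(Q)$ and $v_n\to v$ in
$C^0([0,T];L^2)$, with $v\in L^\infty(0,T;W^{1,q})$. Then there is
$\xi\in L^2(Q)$, with $\xi\in\partial j(v)$ a.e.\ in $Q$, such that
\eqref{eq:split} holds a.e.\ in $(0,T)$.
\end{lemma}

\begin{proof}
For $n\ge k$, take $\rho=w_k-v_n$ in \eqref{eq:abstract}. By convexity,
\[
J_n(v_n)+(G_n,w_k-v_n)\le J_n(w_k)\le J(w_k).
\]
Integrate over a measurable set $I\subseteq(0,T)$ and let $n\to\infty$. Using
\eqref{eq:lsc} at each time and Fatou's lemma, we get
\[
\int_I\big[J(v)+(G,w_k-v)\big]\dt\le|I|\,J(w_k).
\]
Since $I$ is arbitrary, for almost every $t$ the inequality
$J(v(t))+(G(t),w-v(t))\le J(w)$ holds for all $w$ in the countable set
$\{w_k\}$. By density in energy, it holds for all $w\in\cD(J)$.
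Lemma~\ref{lem:split} then provides $\xi(t)\in\partial j(v(t))$ satisfying
\eqref{eq:split} and $\norm{\xi(t)}\le\norm{G(t)}$. By \eqref{eq:split}, the
function $t\mapsto(\xi(t),\rho)$ is measurable for every $\rho$ in $W^{1,q}$,
which is dense in the separable space $L^2$. Thus $\xi$ is measurable and
belongs to $L^2(0,T;L^2)=L^2(Q)$.
\end{proof}

We now check that the limit in Lemma~\ref{lem:comp} has the remaining
properties required by Theorem~\ref{thm:main}.

\medskip\noindent\textbf{\textit{Cahn--Hilliard equation.}} Fix $\zeta=y_k$ and
$\theta\in C^1([0,T])$ with $\theta(T)=0$. For $n\ge k$, multiply \eqref{eq:g1}
by $\theta$ and integrate by parts in time. By \eqref{eq:data} and
Lemma~\ref{lem:comp}, in the limit we obtain
\[
-\int_0^T(\varphi,\zeta)\theta'\dt=(\varphi_0,\zeta)\theta(0)
+\int_0^T\big[(U,\zeta)-(\nabla\mu,\nabla\zeta)\big]\theta\dt.
\]
By density this holds for all $\zeta\in H^1$. Hence
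$\varphi\in H^1(0,T;(H^1)')$, $\varphi(0)=\varphi_0$, and \eqref{eq:w1} is
satisfied.

Next, \eqref{eq:g2} is \eqref{eq:abstract} with $q=2$, $j_n=j=\Psi_1$,
$V_n=Y_n$, $v_n=\varphi_n$, and
\[
G_n=\mu_n-\Psi_2'(\varphi_n)-W^n_{,\varphi}\ \rightharpoonup\
G=\mu-\Psi_2'(\varphi)-W_{,\varphi}\qquad\text{in }L^2(Q).
\]
As $\partial\Psi_1=\{\Psi_1'\}$, Lemma~\ref{lem:limit} gives
$\Psi_1'(\varphi)\in L^2(Q)$ and \eqref{eq:w2}. Then $\varphi\in L^2(0,T;H^2)$
by \eqref{eq:neumann}, applied with right-hand side $G-\Psi_1'(\varphi)$.

\medskip\noindent\textbf{\textit{Nutrient equation.}} The traces of $\sigma_n$
converge weakly in $L^2(\Sigma)$, because $\sigma_n\rightharpoonup\sigma$ in
$L^2(0,T;H^1)$. So the argument used for \eqref{eq:g1} applies to
\eqref{eq:g3}. It gives $\sigma\in H^1(0,T;(H^1)')$, $\sigma(0)=\sigma_0$, and
\eqref{eq:w3}.

For the pointwise bounds we use the standard chain rule
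$\langle\partial_tw,w_+\rangle=\frac12\ddt\norm{w_+}^2$, valid for
$w\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, where $w_+=\max\{w,0\}$. Both $S$ and
$\sigma_\Gamma-\sigma$ are non-positive where $\sigma>M$, and non-negative
where $\sigma<0$. Testing \eqref{eq:w3} with $(\sigma-M)_+$ and with
$-(-\sigma)_+$ therefore yields
\[
\ddt\norm{(\sigma-M)_+}^2\le0,\qquad\ddt\norm{(-\sigma)_+}^2\le0.
\]
Both norms vanish at $t=0$, so $0\le\sigma\le M$ a.e.\ in $Q$.

\medskip\noindent\textbf{\textit{Displacement equation.}} Since
$\partial_t\vv_n\rightharpoonup\partial_{tt}\uu$ and $\cT_n\rightharpoonup\cT$
in $L^2(Q)$, equation \eqref{eq:g4} gives \eqref{eq:w4} for every element $\ww$
of the basis of eigenfunctions, and by density for every $\ww\in H^1_0$. The
weak convergence of $\uu_n$ in $H^1(0,T;H^2\cap H^1_0)\cap H^2(0,T;L^2)$
preserves the boundary condition. Together with \eqref{eq:data}, it also gives
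$\uu(0)=\uu_0$ and $\partial_t\uu(0)=\vv_0$.

\medskip\noindent\textbf{\textit{Damage equation.}} Equation \eqref{eq:g5} is
\eqref{eq:abstract} with $q=p$, $j=\widehat\beta$, $j_n=\widehat\beta_n$,
$V_n=Z_n$, $v_n=z_n$, and
\[
G_n=-\partial_tz_n-\pi(z_n)-W^n_{,z}\ \rightharpoonup\
G=-\partial_tz-\pi(z)-W_{,z}\qquad\text{in }L^2(Q).
\]
Lemma~\ref{lem:limit} provides $\xi\in L^2(Q)$, with $\xi\in\beta(z)$ a.e.\ in
$Q$, for which \eqref{eq:w5} holds. In particular,
$-\Delta_pz=G-\xi\in L^2(Q)$. Finally, $z(0)=z_0$ by \eqref{eq:c1}. The proof
of Theorem~\ref{thm:main} is complete.\qed

\end{document}
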